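# Group identities for unitary groups of group algebras in characteristic 2

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a field of characteristic 2 and let $G$ be a torsion group. A group is said to satisfy a *law* (or group identity) if some non-trivial element of a free group takes only the value 1 on it. For the unit group of $k[G]$, the existence of a law is governed by the following condition:

**(P)** *$G$ has a subgroup of finite index whose derived group is a finite 2-group.*

This condition means that $k[G]$ satisfies a polynomial identity. Hartley conjectured that it is necessary, and the complete answer is known:

**Theorem A** ([GSV 97], [Pa 97], [Li 99], [LP 99]) – *The group $k[G]^\times$ satisfies a law if and only if $G$ satisfies (P) and either the derived group $G'$ is a 2-group of finite exponent, or $k$ is finite and $G$ has finite exponent.*

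We consider the same problem for the *unitary group*
$$U(k[G])=\{u\in k[G] : uu^*=u^*u=1\},$$
where $*$ is the $k$-linear involution such that $g^*=g^{-1}$.

In characteristic $\neq 2$ this problem has been studied since Gonçalves and Passman [GP 01], who determined when $U(k[G])$ has no free subgroup, for $G$ finite and $k$ not algebraic over a finite field. Giambruno and Polcino Milies [GPM 03] treated a class of laws in characteristic 0. Broche, Dooms and Ruiz [BDR 09] obtained a polynomial identity for locally finite groups over the fields of [GP 01], and a classification when the prime radical is nilpotent. Nilpotence and solvability are studied in [LSS 14] and [LSS 18]. All these papers exclude characteristic 2, where, as far as I know, the problem was open even for finite groups.

To state the answer, let us say that $G$ is

* *of type I* if $G'$ is a 2-group of finite exponent;
* *of type II* if it has a subgroup $G_+$ of index 2 which contains every element of order 2 of $G$, and the squares of the elements of $G\smallsetminus G_+$ generate a 2-group of finite exponent.

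**Theorem B** – *Let $k$ be an infinite field of characteristic 2, and let $G$ be a torsion group. The following are equivalent:*

(i) *$U(k[G])$ satisfies a law.*

(ii) *$G$ satisfies (P) and is of type I or of type II.*

(iii) *$U(k[G])$ satisfies the law $(x^2,y^2)^{2^r}=1$ for some $r\geqslant 0$.*

In particular, the analogue of Hartley's conjecture holds for unitary groups over such fields. No local finiteness of $G$ is assumed; it is a consequence.

**Theorem C** – *Let $k$ be a finite field of characteristic 2, and let $G$ be a locally finite group. Then $U(k[G])$ satisfies a law if and only if $G$ satisfies (P) and is of type I, of type II, or of finite exponent.*

[Torsion groups which are not locally finite are not treated over finite fields, cf. §7.2.]

**Theorem D** – *Let $k$ be a field of characteristic 2 which is not algebraic over $\mathbf F_2$, and let $G$ be a finite group. Then $U(k[G])$ has no non-abelian free subgroup if and only if $G$ is of type I or of type II.*

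The condition on elements of order 2 has an unusual effect: the existence of a law does not pass to quotients of $G$. The infinite generalized quaternion 2-group gives a unitary group with a law, and its dihedral quotient does not, cf. §7.1.

Sufficiency is proved in §1. For necessity, we use two families of rational curves in the unitary group, taken from Serre [Se 14]. They generate a group $C(G)$ of formal power series, and a law on $C(G)$ passes to the ultrapowers of $G$ (§2). In an ultrapower, unbounded 2-torsion becomes visible in linear representations of characteristic 2. These representations are determined in §3, which gives Theorem B (§4) and Theorem D (§5). Over a finite field, the parameter of the curves has to be found inside the group algebra; this is done in §6.

*Notation.* We write $(x,y)=x^{-1}y^{-1}xy$. Every law implies a law in two variables, and $w$ always denotes a non-trivial word in two variables.

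If $N$ is normal in $G$, then $I_N$ is the kernel of $k[G]\to k[G/N]$. It is nilpotent when $N$ is a finite 2-group. If $B$ is a finite subgroup, $\widehat B$ is the sum of its elements. When $B$ is normal, the annihilator of $\widehat B$ is $I_B$.

The subgroup of $G$ made up of the elements with finitely many conjugates is $\Delta(G)$. An element $h$ of an algebra with involution is *hermitian* if $h^*=h$.

## §1 – Existence of laws

### 1.1. Nil ideals.

If $G$ satisfies (P), it has a *normal* subgroup $A$ of finite index such that $A'$ is a finite 2-group. If moreover $G$ is torsion, it is locally finite. The next lemma is essentially in [Pa 97].

**Lemma 1.1.1** – *Suppose that $G$ satisfies (P), and let $N$ be a normal 2-subgroup of finite exponent. There is an integer $r$ such that $x^{2^r}=0$ for all $x\in I_N$.*

*Proof.* Since $I_{A'}$ is nilpotent, we may divide by $A'$ and assume $A$ abelian. Since $N/(A\cap N)$ is a finite 2-group, we may also assume $N\subset A$. Let $2^e$ be the exponent of $N$, and let $\mathfrak b$ be the ideal of $k[A]$ generated by the $1+n$, $n\in N$. Every element of $\mathfrak b$ has $2^e$-th power 0.

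Put $m=(G:A)$. Left multiplication embeds $k[G]$ in $\mathbf M_m(k[A])$, and $I_N$ in $\mathbf M_m(\mathfrak b)$. For $x\in \mathbf M_m(\mathfrak b)$, the Cayley–Hamilton theorem gives $x^m=\sum_{i\geqslant1} c_ix^{m-i}$ with $c_i\in\mathfrak b$. Raising this to the power $2^e$ gives $x^{m2^e}=0$. ∎

### 1.2. Groups of type II.

Let $G_+$ be a subgroup of index 2 of $G$ containing all the elements of order 2. Put $G_-=G\smallsetminus G_+$, and let $N$ be the normal subgroup generated by the squares of the elements of $G_-$. In $\overline G=G/N$, every element outside $\overline G_+=G_+/N$ has order 2. Any such element $y$ therefore inverts $\overline G_+$, so that $\overline G_+$ is abelian.

**Proposition 1.2.1** – *If $u\in U(k[G])$, the image of $u^2$ in $k[\overline G]$ lies in the commutative algebra $k[\overline G_+]$.*

*Proof.* We adapt the pairing argument of [Se 14, th. 5.2.1]. Write $u=u_++u_-$, with $u_\pm$ supported on $G_\pm$, and put $v=u_+u_-^*$. The component of $uu^*=1$ on $G_-$ is $v+v^*$, so $v$ is hermitian. No element of $G_-$ equals its inverse. Hence $v$ is a linear combination of elements $g+g^{-1}$ with $g\in G_-$, and its image in $k[\overline G]$ is 0.

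Write the image of $u$ as $\bar u=\alpha+\beta y$, with $\alpha,\beta\in k[\overline G_+]$. We have $y\beta=\beta^*y$ and $(\beta y)^*=\beta y$. The equations $\bar v=0$ and $\bar u\bar u^*=1$ become
$$\alpha\beta=0,\qquad \alpha\alpha^*+\beta\beta^*=1 .$$
They give $\alpha^*\beta=\alpha^*\beta(\alpha\alpha^*+\beta\beta^*)=0$. Therefore
$$\bar u^2=\alpha^2+\beta\beta^*+(\alpha+\alpha^*)\beta y=\alpha^2+\beta\beta^*. \qquad ∎$$

### 1.3. The laws.

**Proposition 1.3.1** – *Let $G$ be a torsion group satisfying (P).*

(a) *If $G$ is of type I or II, then $U(k[G])$ satisfies $(x^2,y^2)^{2^r}=1$ for some $r$.*

(b) *If $k$ is finite and $G$ has finite exponent, then $k[G]^\times$ has finite exponent.*

*Proof.* For (a), take $N=G'$ in type I, and $N$ as in §1.2 in type II. If $u,v$ are unitary, then $(u^2,v^2)\in 1+I_N$, and Lemma 1.1.1 applies.

For (b), apply that lemma to the inverse image in $A$ of the 2-component of $A/A'$. This reduces us to the case where $A$ is abelian of odd exponent. Then $k[A]$ embeds in a product of copies of one finite field $k'$, and $k[G]^\times$ embeds in a product of copies of $\mathbf{GL}_m(k')$. ∎

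## §2 – The group $C(\Gamma)$

### 2.1. Definition.

Let $\Gamma$ be any group. For $g\in\Gamma$, and for $s\in\Gamma$ of order 2, put
$$u_g(\mu)=(1+\mu g)(1+\mu g^{-1})^{-1},\qquad v_s(\mu)=1+\mu(1+s). \tag{2.1.1}$$
Up to a change of parameter, these are the curves of [Se 14, (1.4.15), (1.4.16)]. They are unitary, and they take the value 1 at $\mu=0$, with derivatives $g+g^{-1}$ and $1+s$.

Let $\lambda$ be a central indeterminate, fixed by $*$. We define $C(\Gamma)$ to be the subgroup of $\mathbf F_2[\Gamma][[\lambda]]^\times$ generated by all the elements (2.1.1) with $\mu\in\lambda\mathbf F_2[\lambda]$. It is stable under conjugation by $\Gamma$.

### 2.2. Specialization.

If $g^n=1$, the inverse of $1+\mu g$ is $(1+\mu g+\dots+\mu^{n-1}g^{n-1})/(1+\mu^n)$. So if $G$ is torsion, any two elements $u,v$ of $C(G)$ are unitary elements of $\mathbf F_2[\lambda,1/D][G]$, for some $D\in\mathbf F_2[\lambda]$ with $D(0)=1$. We then have
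$$w(u,v)-1=P/D^j,\quad\text{with } P\in\mathbf F_2[\lambda][G],\ j\geqslant 0. \tag{2.2.1}$$

**Lemma 2.2.2** – *If $k$ is infinite, $G$ is torsion and $U(k[G])$ satisfies $w$, then $C(G)$ satisfies $w$.*

Indeed, $P(t)=0$ for every $t\in k$ with $D(t)\neq0$, so $P=0$.

### 2.3. From a law to a polynomial identity.

We use the following two theorems.

(2.3.1) (Amitsur [Am 69]) *Let $R$ be an algebra with involution over a field, with or without unit. If $R$ satisfies a non-zero polynomial identity in variables $x_i,x_i^*$, it satisfies a non-zero ordinary polynomial identity, hence a multilinear one.*

(2.3.2) (Passman [Pa 77, chap. 5]) *The algebra $\mathbf F_2[\Gamma]$ satisfies a polynomial identity if and only if $\Gamma$ satisfies (P).*

The Magnus embedding of the free group in $\mathbf F_2\langle\langle X,Y\rangle\rangle^\times$ gives
$$w(1+X,1+Y)=1+f(X,Y)+(\text{terms of degree}>m), \tag{2.3.3}$$
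where $f\neq0$ is homogeneous of some degree $m\geqslant1$. The use of this leading term is classical, cf. [BRT 97].

**Proposition 2.3.4** – *If $C(\Gamma)$ satisfies $w$, then $\Gamma$ satisfies (P).*

*Proof.* If $a=g_1+\dots+g_n\in\mathbf F_2[\Gamma]$, put
$$c_a=u_{g_1}(\lambda)\cdots u_{g_n}(\lambda)=1+\lambda(a+a^*)+\cdots .$$
Then
$$w(c_a,c_b)\equiv1+\lambda^mf(a+a^*,b+b^*)\pmod{\lambda^{m+1}}. \tag{2.3.5}$$
Hence $f(a+a^*,b+b^*)=0$ for all $a,b$. Apply (2.3.1) and (2.3.2). ∎

### 2.4. Ultrapowers.

Fix a non-principal ultrafilter on $\mathbf N$, and let $\widetilde G$ be the corresponding ultrapower of $G$. It contains $G$. A sequence of elements of $G$ whose orders tend to infinity defines an element of infinite order of $\widetilde G$. The natural homomorphism from $\mathbf F_2[\widetilde G]$ to the ultrapower of $\mathbf F_2[G]$ is injective.

**Lemma 2.4.1** – *If $C(G)$ satisfies $w$, so does $C(\Gamma)$ for every subgroup $\Gamma$ of $\widetilde G$.*

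*Proof.* Write $u,v\in C(\Gamma)$ as words in the generators (2.1.1). Represent the group elements which occur by sequences, using elements of order 2 for those of order 2. This gives sequences $u_i,v_i\in C(G)$. Each coefficient of the series $w(u,v)-1$ is represented by the corresponding coefficients of the $w(u_i,v_i)-1$, and these are 0. ∎

## §3 – Simple modules

In this §, $K$ is an algebraically closed field of characteristic 2. Modules are finite-dimensional $K[\Gamma]$-modules.

### 3.1. The action of the elements $a+a^*$.

**Lemma 3.1.1** – *Let $V$ be a simple module of dimension $n>1$, and let $T\subset\operatorname{End}(V)$ be the image of $\{a+a^*: a\in K[\Gamma]\}$.*

(a) *If $V$ is not self-dual, then $T=\operatorname{End}(V)$.*

(b) *If $V$ is self-dual, then $\Gamma$ preserves a non-degenerate alternating form on $V$, and $\dim T=n(n-1)/2$.*

*Proof.* In case (a), the density theorem allows $a$ to act arbitrarily on $V$ while acting as 0 on its dual. The latter condition says that $a^*$ acts as 0 on $V$.

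In case (b), the invariant bilinear form $b$ is symmetric, by Schur's lemma. The equation $b(x,x)=0$ defines a submodule of codimension $\leqslant1$, so $b$ is alternating (Fong's lemma). The involution $*$ induces the adjoint involution on $\operatorname{End}(V)$, and $T$ corresponds to the space of alternating forms on $V$. ∎

### 3.2. The effect of a law.

**Proposition 3.2.1** – *Suppose that $C(\Gamma)$ satisfies a law, and let $V$ be a simple module.*

(a) *The elements of order 2 of $\Gamma$ act trivially on $V$.*

(b) *If $\dim V>1$, then $\dim V=2$ and $\det V=1$. Moreover, there is a subgroup $\Gamma_+$ of index 2 which acts on $V$ by $\chi\oplus\chi^{-1}$ with $\chi\neq1$. The elements outside $\Gamma_+$ exchange the two eigenlines, and their squares act trivially.*

*Proof.* We may assume $n=\dim V>1$, and we may extend scalars to an algebraic closure $\Omega$ of $K((\lambda))$. Then $C(\Gamma)$ acts on $V$. Let $S$ be the identity component of the Zariski closure of its image. The group $S$ satisfies the law, so it is solvable: by Platonov [Pl 67], a linear group with a law is virtually solvable.

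Since $\Gamma$ normalizes $S$, the vectors fixed by the unipotent radical of $S$ form a non-zero submodule. That radical is therefore trivial, and $S$ is a torus. Let $\mathcal A$ be the linear span of $S$. It is a diagonalizable algebra normalized by $\Gamma$, and $\dim\mathcal A\leqslant n$.

Each curve (2.1.1) lies in the Zariski closure for infinitely many values of $\mu$, and passes through 1. So it lies in $S$. As $s=v_s(1)$ is unipotent, this proves (a).

The vector space $\mathcal A$ contains the derivative of $u_g$ at $0$ and its value at $\infty$, namely $g+g^{-1}$ and $g^2$. Thus $T\subset\mathcal A$. By Lemma 3.1.1, $V$ is self-dual, $n$ is even, and $n(n-1)/2\leqslant n$. Hence $n=2$, and $\Gamma$ acts through $\mathbf{SL}_2$.

If $\mathcal A$ consisted of scalars, all squares would act trivially and the image of $\Gamma$ would be abelian, which is impossible. So $\mathcal A$ is the diagonal algebra of a pair of lines, which $\Gamma$ permutes non-trivially. Take for $\Gamma_+$ the kernel of this action. Finally, an antidiagonal matrix of determinant 1 has square 1 in characteristic 2. ∎

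### 3.3. Virtually abelian groups.

Take $K=\overline{\mathbf F}_2$, and let $O(\Gamma)$ be the intersection of the kernels of the simple modules.

**Proposition 3.3.1** – *Let $\Gamma$ be finitely generated and virtually abelian, and suppose that $C(\Gamma)$ satisfies a law. Then $O(\Gamma)$ is a finite 2-group, and exactly one of the following holds:*

(I) *$\Gamma'$ is a finite 2-group.*

(II) *There are simple modules of dimension 2. They all have the same subgroup $\Gamma_+$, and the only other simple module is the trivial one.*

*In case (II), $\Gamma_+$ contains the elements of order 2 of $\Gamma$, and $x^2\in O(\Gamma)$ for all $x\notin\Gamma_+$.*

*Proof.* Let $L\simeq\mathbf Z^d$ be normal of finite index. In a finite group, the elements acting trivially on all simple modules form a 2-group. Applying this to the groups $\Gamma/L^{3^j}$, $j\geqslant0$, shows that $O(\Gamma)\cap L=1$ and that $O(\Gamma)$ is a finite 2-group. If all simple modules have dimension 1, we are in case (I).

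Suppose now that $V$ is simple of dimension 2. Finite normal 2-subgroups act trivially on $V$, so (I) fails. If $\psi$ is a character of degree 1, then $V\otimes\psi$ is simple. Its determinant $\psi^2$ is 1, so $\psi=1$.

Let $V_1$ be another simple module of dimension 2, with subgroup $\Gamma_{1,+}$ and character $\chi_1$, and suppose $\Gamma_{1,+}\neq\Gamma_+$. Put $\Gamma_0=\Gamma_+\cap\Gamma_{1,+}$. Since $K^\times$ has no element of order 2, both $\chi$ and $\chi_1$ are non-trivial on $\Gamma_0$. An element of $\Gamma_+\smallsetminus\Gamma_{1,+}$ fixes $\chi$ and inverts $\chi_1$, so $\chi\neq\chi_1^{\pm1}$ on $\Gamma_0$.

The four characters $\chi^{\pm1}\chi_1^{\pm1}$ of $\Gamma_0$ are thus distinct, and $\Gamma$ permutes them transitively. So $V\otimes V_1$ is simple of dimension 4, which contradicts Proposition 3.2.1. This proves (II), and the last assertion follows from the same proposition. ∎

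## §4 – Proof of Theorem B

### 4.1. The structure theorem.

**Theorem 4.1.1** – *If $G$ is a torsion group and $C(G)$ satisfies a law, then $G$ satisfies (P) and is of type I or II.*

This implies Theorem B. Indeed, with Lemma 2.2.2 it gives (i) ⇒ (ii). Proposition 1.3.1 gives (ii) ⇒ (iii), and (iii) ⇒ (i) is trivial.

Property (P) follows from Proposition 2.3.4. Choose $A$ as in §1.1. Its ultrapower $\widetilde A$ has derived group $A'$, and $\widetilde G/\widetilde A=G/A$. A finitely generated group with finite derived group is virtually abelian. So, by Lemma 2.4.1, Proposition 3.3.1 applies to every finitely generated subgroup $\Gamma$ of $\widetilde G$.

### 4.2. Construction of a sign character and of a 2-subgroup.

We define a homomorphism $\varepsilon:G/A\to\{\pm1\}$ and a normal 2-subgroup $N$ of $G$.

If every $\Gamma$ is in case (I), put $\varepsilon=1$ and $N=G'$. This is a 2-group.

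Otherwise, all large enough $\Gamma$ are in case (II) and map onto $G/A$. For such a $\Gamma$ we claim that
$$\Gamma\cap\widetilde A\subset\Gamma_+ .$$
Suppose that $x\in\Gamma\cap\widetilde A$ is not in $\Gamma_+$. Take a simple module $V$ of dimension 2, and $g\in\Gamma_+$ with $\chi(g)\neq1$. The element $y=(x,g)$ lies in $\widetilde A$ and acts on $V$ as $g^2$. Then $(x,y)$ lies in $A'$ and acts as $g^4\neq1$. But $A'\cap\Gamma$ is a finite normal 2-subgroup of $\Gamma$, so it acts trivially. This proves the claim.

Each $\Gamma_+$ thus comes from a non-trivial character $G/A\to\{\pm1\}$. There are finitely many such characters, so one of them, $\varepsilon$, occurs for a cofinal family of subgroups $\Gamma$. Let $G_+$ be its kernel in $G$, and let $N$ be generated by the squares of the elements of $G\smallsetminus G_+$. By Proposition 3.3.1, $G_+$ contains the elements of order 2 of $G$, and every finite subset of $N$ lies in some $O(\Gamma)$. So $N$ is a 2-group.

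In both cases, it remains to show that $N$ has finite exponent.

### 4.3. The exponent of $N$.

For $g\in\widetilde G$ and $a\in\widetilde A$, put
$$\theta(g,a)=a^{-\varepsilon(g)}\,g^{-1}ag .$$
This element has finite order. Indeed, in the first case it lies in some $\Gamma'$. In the second case it lies in $O(\Gamma)$, for any $\Gamma$ of the cofinal family containing $g$ and $a$. By §2.4, the orders of the $\theta(g,a)$, for $g\in G$ and $a\in A$, are therefore bounded.

Let $B\subset A$ be the subgroup generated by these elements. It is normal in $G$ and contains $A'$. As $B/A'$ is abelian, $B$ has finite exponent. An element $g$ of $G$ acts on $A/B$ by $a\mapsto a^{\varepsilon(g)}$.

In the first case, $A/B$ is central of finite index in $G/B$, so $NB/B=(G/B)'$ is finite by Schur's theorem.

In the second case, $(xa)^2\equiv x^2 \pmod B$ for $x\notin G_+$ and $a\in A$. So $NB/B$ is finitely generated, and it is finite because $G$ is locally finite.

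In both cases $N$ has finite exponent. ∎

## §5 – Finite groups and free subgroups

### 5.1. The algebraic group $U_H$.

Let $H$ be a finite group. By [Se 14, §5.1], where the smoothness is credited to Merkurjev, there is a smooth linear algebraic group $U_H$ over $\mathbf F_2$ with the following properties:

(5.1.1) *$U_H(k)=U(k[H])$ for every field $k$ of characteristic 2.*

(5.1.2) *$\operatorname{Lie}(U_H)$ is spanned by the $g+g^{-1}$, $g\in H$, and the $1+s$, $s$ of order 2.*

Let $U_H^0$ be its identity component. Then $C(H)$ is a subgroup of $U_H^0(\mathbf F_2(\lambda))$. Its Zariski closure contains the curves (2.1.1), so (5.1.2) shows that $C(H)$ is dense in $U_H^0$.

### 5.2. Proof of Theorem D.

If $G$ is of type I or II, then $U(k[G])$ satisfies a law, so it has no non-abelian free subgroup.

Conversely, assume that it has no such subgroup. Since $k$ contains a copy of $\mathbf F_2(\lambda)$, the same is true of $C(G)$. By Tits's theorem [Ti 72], the linear group $C(G)$ has a solvable normal subgroup $R$ with locally finite quotient.

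Let $M$ be the quotient of $U_G^0$ by its solvable radical. The closure of the image of $R$ is a solvable normal subgroup of $M$, hence is finite. So the image of $C(G)$ in $M$ is a torsion group.

Suppose $M\neq1$, and choose a faithful representation of $M$ over $\mathbf F_2$. Some coefficient $\varphi$ of the characteristic polynomial is non-constant on $M$. By density, $\varphi(u)\neq\varphi(1)$ for some $u\in C(G)$. As $u$ specializes to 1 at $\lambda=0$, the rational function $\varphi(u)\in\mathbf F_2(\lambda)$ is non-constant. So the image of $u$ in $M$ has infinite order, a contradiction.

Hence $U_G^0$ is solvable, $C(G)$ satisfies a law, and Theorem 4.1.1 applies. ∎

## §6 – Finite fields

Sufficiency in Theorem C is Proposition 1.3.1. For necessity we may take $k=\mathbf F_2$. Throughout this §, *$G$ is locally finite and $U(\mathbf F_2[G])$ satisfies $w$*. These hypotheses pass to subgroups. We keep the notation $f,m$ of (2.3.3).

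### 6.1. Degrees of simple modules.

**Lemma 6.1.1** – *There is an integer $n_0$ such that, for every finite subgroup $H$ of $G$, the simple $\overline{\mathbf F}_2[H]$-modules have dimension $\leqslant n_0$.*

*Proof.* Let $M$ be the quotient of $U_H^0$ by its unipotent radical. By Lang's theorem, $M$ is quasi-split and $U_H^0(\mathbf F_2)\to M(\mathbf F_2)$ is surjective. So the relative Weyl group of $M$ satisfies $w$. If $M$ has a geometric simple factor of rank $r>8$, this Weyl group contains the symmetric group of degree $\lfloor r/2\rfloor$. Since $w$ fails in all large symmetric groups, the ranks of the simple factors are bounded in terms of $w$.

Let $V$ be simple of dimension $n$, and let $S$ be the image of $U_H^0$ in $\mathbf{GL}(V)$. It is normalized by $H$, so it is reductive, as in §3.2. It is thus a quotient of $M$. Its rank is at most $n$ and its simple factors have bounded rank, so $\dim S\leqslant cn$, where $c$ depends only on $w$. On the other hand, (5.1.2) and Lemma 3.1.1 give $\dim S\geqslant n(n-1)/2$. Hence $n\leqslant2c+1$. ∎

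**Corollary 6.1.2** – *A subgroup $O$ of $G$ with no element of order 2 is virtually abelian.*

Indeed, the group algebras of its finite subgroups are semisimple, so $\mathbf F_2[O]$ satisfies the standard identity of degree $2n_0$. Apply (2.3.2).

### 6.2. Central nilpotent parameters.

**Lemma 6.2.1** – *If $\Delta(G)$ has finite 2-subgroups of arbitrarily large order, then $G$ satisfies (P).*

*Proof.* Fix a power $q>m$ of 2. Large 2-groups have large abelian subgroups. So $\Delta(G)$ contains a subgroup $B$ which is either cyclic of order $2q$ or elementary abelian of rank $m$. The centralizer of $B$ has finite index, so we may assume that $B$ is central. By (2.3.1) and (2.3.2), it is enough to find a non-zero identity for the elements $a+a^*$ modulo $I_B$.

Suppose that $B=\langle t\rangle$ is cyclic. The element $z=t+t^{-1}$ is central and hermitian, with $z^q=0$ and $(1+t)z^{q-1}=\widehat B$. Substitute $\lambda=z$ in (2.3.5) and multiply by $(1+t)z^{q-1-m}$. This gives $\widehat B\,f(a+a^*,b+b^*)=0$, as required.

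Suppose that $B$ is elementary abelian, with basis $t_1,\dots,t_m$, and put $e_i=1+t_i$. Choose $p$ such that $f$ has a non-zero component of bidegree $(p,m-p)$. For hermitian $h_1,\dots,h_m$, the elements
$$x=\prod_{i\leqslant p}(1+e_ih_i),\qquad y=\prod_{i>p}(1+e_ih_i)$$
are unitary, since $e_i^2=0$. As $I_B^{m+1}=0$, formula (2.3.3) gives
$$w(x,y)=1+\widehat B\,F(h_1,\dots,h_m),$$
where $F\neq0$ is the multilinear part of $f(X_1+\dots+X_p,\,X_{p+1}+\dots+X_m)$. So $F$ is the required identity. ∎

### 6.3. Subgroups of type (2,2).

We need two more results of Passman [Pa 77, chap. 4 and 5]. The second is a special case of his theorem on non-degenerate generalized polynomial identities.

(6.3.1) *If $\Delta(\Gamma)$ has no element of order 2, then $\mathbf F_2[\Gamma]$ is semiprime.*

(6.3.2) *Suppose that $\mathbf F_2[\Gamma]$ is semiprime and satisfies an identity*
$$\sum_{\sigma\in S_n}\alpha_\sigma\,\kappa x_{\sigma(1)}\kappa\cdots\kappa x_{\sigma(n)}\kappa=0,$$
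*where $\kappa\in\mathbf F_2[\Gamma]$ is non-zero and the $\alpha_\sigma\in\mathbf F_2$ are not all 0. Then $\Delta(\Gamma)$ has finite index in $\Gamma$.*

The next proof is a unitary version of the square-zero argument of [GSV 97] and [Li 99].

**Lemma 6.3.3** – *Let $Z$ be a normal subgroup of $G$ such that $\mathbf F_2[G/Z]$ is semiprime. Suppose that $G$ has a subgroup $E=\langle s,s'\rangle$ of type $(2,2)$ with $E\cap Z=1$. Then $\Delta(G/Z)$ has finite index in $G/Z$.*

*Proof.* Put $R=\mathbf F_2[G]$. Suppose first that $\widehat E(b+b^*)\widehat E\in I_Z$ for all $b\in R$. Modulo $I_Z$ we then have
$$\widehat Ea\widehat Eb\widehat E\equiv\widehat Eb^*\widehat Ea^*\widehat E\equiv\widehat Eb\widehat Ea\widehat E .$$
Since $\widehat E\notin I_Z$, we conclude by (6.3.2).

Otherwise, choose $b$ such that $\kappa=\widehat E(b+b^*)\widehat E$ is not in $I_Z$. Put
$$c=1+s,\qquad Y=(1+s')(b+b^*)(1+s'),$$
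so that $\kappa=cYc$. For hermitian $h_1,h_2$, put $X_i=ch_ic$. The elements $X_i$ and $Y$ are hermitian, with $X_iX_j=0$ and $Y^2=0$. We obtain a homomorphism from the free product
$$\Phi=\langle\xi_1,\xi_2\rangle*\langle\eta\rangle\simeq(\mathbf Z/2)^2*\mathbf Z/2$$
to $U(R)$, sending $\xi_i$ to $1+X_i$ and $\eta$ to $1+Y$.

The group $\Phi$ has a free subgroup of rank 2. Evaluating $w$ on a basis of it gives an element of infinite order of $\Phi$ which is killed by all these homomorphisms. After conjugation, this element has the form $\xi^{(1)}\eta\cdots\xi^{(r)}\eta$, with $r\geqslant1$ and $\xi^{(j)}\in\{\xi_1,\xi_2,\xi_1\xi_2\}$. Thus
$$\prod_{j=1}^r(1+ch^{(j)}c)(1+Y)-1=0,$$
where $h^{(j)}$ is $h_1$, $h_2$ or $h_1+h_2$ accordingly.

Multiply this equation by $cY$ on the left and by $c$ on the right. The only monomials which survive are the alternating ones that begin with some $ch^{(j)}c$ and end with $Y$. The result can be written
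$$\kappa\,\varphi(h_1,h_2)\,\kappa=0 .$$
Here $\varphi$ is a non-commutative polynomial without constant term, evaluated for the product $x\circ y=x\kappa y$. Its part of degree $r$ is $h^{(1)}\circ\dots\circ h^{(r)}$, so $\varphi\neq0$.

As $\kappa$ is hermitian, $*$ is an involution of the algebra $(R,\circ)$. The hermitian elements of this algebra satisfy $h_3\circ\varphi(h_1,h_2)\circ h_3=0$. By (2.3.1), $(R,\circ)$ satisfies a non-zero multilinear identity. Reduce it modulo $I_Z$ and apply (6.3.2). ∎

### 6.4. Property (P).

The last case of the proof uses two facts on locally finite groups.

(6.4.1) ([KW 73, chap. 3]) *Let $\Gamma$ be a locally finite group whose elementary abelian 2-subgroups are finite, and which has no infinite simple section. Let $O$ be its largest normal subgroup without elements of order 2. Then $\Gamma/O$ has a divisible abelian 2-subgroup of finite index.*

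(6.4.2) *An infinite locally finite simple group satisfies no law.*

[Such a group has arbitrarily large finite non-abelian simple sections, by [KW 73, chap. 4], and these have no common law, by [Jo 74]. This is our only use of the classification of finite simple groups.]

**Proposition 6.4.3** – *$G$ satisfies (P).*

*Proof.* By Lemma 6.2.1 we may assume that $\Delta(G)$ has a finite 2-subgroup $S$ of largest order. Replace $G$ by the centralizer of $S$, which has finite index. The 2-elements of $\Delta(G)$ now form the finite central subgroup $Z=Z(S)$. By the Schur–Zassenhaus theorem, $\Delta(G)=Z\times O_1$, where $O_1$ has no element of order 2. We have $\Delta(G/Z)=\Delta(G)/Z$, so $\mathbf F_2[G/Z]$ is semiprime.

If $G$ has a subgroup of type $(2,2)$ meeting $Z$ trivially, Lemma 6.3.3 shows that $O_1$ has finite index in $G$. We conclude by Corollary 6.1.2.

If not, the elementary abelian 2-subgroups of $G$ have order $\leqslant2|Z|$. As $G\subset U(\mathbf F_2[G])$ satisfies $w$, (6.4.2) shows that (6.4.1) applies. By Corollary 6.1.2, the subgroup $O$ of (6.4.1) has an abelian subgroup of finite index, hence a characteristic one, $A$. The group $G/A$ is an extension of $G/O$ by a finite group. So it has a divisible abelian 2-subgroup $G_1/A$ of finite index.

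Suppose that some $x\in G_1/A$ acts non-trivially on $A$. Choose $j$ with $2^j\geqslant n_0$, and a 2-element $y\in G_1$ such that $y^{2^j}$ maps to $x$. Let $A_0$ be a finite $y$-stable subgroup of $A$ on which $x$ acts non-trivially. Some character $A_0\to\overline{\mathbf F}_2^\times$ is moved by $x$, so its orbit under $\langle y\rangle$ has more than $2^j$ elements. Then $A_0\langle y\rangle$ has a simple module of dimension $>n_0$, contrary to Lemma 6.1.1.

Hence $A$ is central in $G_1$. The torsion group $G_1$ is nilpotent, so it is isomorphic to $A\times G_1/A$, which is abelian. ∎

### 6.5. End of the proof of Theorem C.

By Theorem 4.1.1, it only remains to prove:

**Proposition 6.5.1** – *If $G$ does not have finite exponent, then $C(G)$ satisfies $w$.*

*Proof.* Let $u,v\in C(G)$, and take $P,D$ as in (2.2.1). The polynomial $Q=DP$ has coefficients in $\mathbf F_2[H]$ for some finite subgroup $H$. We must show that $Q=0$.

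Choose $A$ as in §1.1. Replacing it by the centralizer of $A'$ in $A$, we may assume $A'$ central in $A$. Let $B$ be the centre of $A$. Then $A/B$ has exponent dividing $|A'|$, so $B$ does not have finite exponent. For $a\in B$, put
$$z(a)=\prod_{g\in G/A}g(a+a^{-1})g^{-1}.$$
This is a central hermitian element of $\mathbf F_2[G]$. We claim that $Q(z(a))=0$ whenever the order of $a$ is odd or a power of 2.

If the order is a power of 2, then $z=z(a)$ is nilpotent and $D(z)$ is invertible. Substituting $\lambda=z$ in $u$ and $v$ gives unitary elements, so $P(z)=0$.

If the order is odd, $\mathbf F_2[z]$ is a product of fields. Let $e$ be the idempotent which generates its ideal $(D(z))$. Substituting $\lambda=ez$ gives unitary elements of $e\mathbf F_2[G]$, which become unitary in $\mathbf F_2[G]$ after adding $1-e$. So $eP(z)=0$, and $Q(z)=0$.

Now take a sequence of elements of $B$, all of one of these two kinds, whose orders tend to infinity. It defines an element $a\in\widetilde G$ of infinite order. Replacing $a$ by a power, we may assume that its finitely many $G$-conjugates generate a torsion-free abelian group $L$. By §2.4, we have $Q(z(a))=0$ in $\mathbf F_2[\widetilde G]$.

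In the Laurent polynomial ring $\mathbf F_2[L]$, the element $z(a)$ is non-zero and has augmentation 0. So it is transcendental over $\mathbf F_2$. Write $Q=\sum_{h\in H}h\,q_h(\lambda)$. Since $H\cap L=1$, the cosets $hL$ are distinct. Hence $q_h(z(a))=0$ for all $h$, and $Q=0$. ∎

## §7 – Complements

### 7.1. Examples.

Let $A$ be an abelian torsion group containing an element $c$ of order 2. Let $G=\langle A,x\rangle$ be the extension of degree 2 in which $x^2=c$ and $x$ inverts $A$. Then $G$ is of type II with $N=\langle c\rangle$, and $I_N^2=0$. So $U(k[G])$ satisfies the law $(x^2,y^2)^2=1$ for every field $k$ of characteristic 2.

The quotient $G/N$ is generated by elements of order 2, so it is not of type II. If $A$ does not have finite exponent, $G/N$ is not of type I either, and $U(k[G/N])$ satisfies no law, whatever $k$ is. Taking $A=\mathbf Q_2/\mathbf Z_2$ gives the example mentioned in the introduction.

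When $A$ is cyclic of order 6, $G$ has order 12 and $G/N\simeq S_3$. Over $k=\mathbf F_2(\lambda)$, the group $U(k[G])$ is solvable, whereas $U(k[S_3])$ contains a non-abelian free group. This agrees with the computation of $U_G$ in [Se 14, §5.5.6].

### 7.2. A question.

Does Theorem C hold for all torsion groups? Equivalently, if $G$ is torsion and $U(\mathbf F_2[G])$ satisfies a law, must $G$ be locally finite? I do not know.
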